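\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def \R{\mathbb{R}}
\def \Z{\mathbb{Z}}
\def \T{\mathbb{T}}
\def \CC{{\cal{C}}}
\def \e{\varepsilon}
\def \ov{\overline}
\def \wh{\widehat}
\def \qed{\hfill{$\square$}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large THE HOPF PROBLEM FOR LORENTZIAN TORI :}
\centerline{\Large PLANE WAVES AND LOCAL RIGIDITY}

\bigskip
\bigskip

Let $g$ be a smooth Lorentzian metric without conjugate points\footnote{the definition is
recalled in section 1} on the torus $\T^n = \R^n / \Z^n$, with $n \geq 3$. A Riemannian torus
without conjugate points is flat: this was proved by E. Hopf [Ho] for surfaces and by D. Burago
and S. Ivanov [Bu-Iv] in general. We ask whether $g$ also has to be flat when it is complete, or
when it is close to a flat metric. The answer involves arithmetic.

\medskip
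Denote by $\eta$ a Lorentzian metric on $\T^n$ with constant coefficients, and by $\eta^*$ the
dual form. We call $\eta$ {\it isotropic} if $\eta^*(k,k) = 0$ for some integer covector
$k \neq 0$, that is, if $\T^n$ contains a closed lightlike hyperplane. Otherwise $\eta$ is
{\it anisotropic}. We start with an elementary family of examples.

\bigskip
{\bf Theorem 1} : {\it Let $k \neq 0$ be an integer covector with $\eta^*(k,k) = 0$, and let
$\varphi$ be a smooth, positive, $1$-periodic function. The metric $\varphi(k \cdot x)\, \eta$ is
geodesically complete and has no conjugate points. It is flat only if $\varphi$ is constant.}

\bigskip
Isotropic metrics are dense among constant ones. Hence every $\eta$ is a $C^\infty$ limit of
complete non-flat metrics without conjugate points. If $n \geq 5$, every rational $\eta$ is
isotropic by Meyer's theorem (see [Se], chapter IV). In contrast, the dual forms
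$-3k_1^2 + k_2^2 + k_3^2$ and $-7k_1^2 + k_2^2 + k_3^2 + k_4^2$ define anisotropic metrics.

\medskip
In the conformal class of an anisotropic metric, the absence of conjugate points forces all
geodesic loops to close up, whatever their causal character.

\bigskip
{\bf Theorem 2} : {\it Let $\eta$ be anisotropic, and let $V$ be a smooth positive function on
$\T^n$ such that $V\eta$ has no conjugate points. For all $a \in \R^n$ and $m \in \Z^n$, exactly
one geodesic of the lifted metric satisfies $x(0) = a$ and $x(1) = a + m$. For this geodesic,
$x(t+1) = x(t) + m$ for every $t$.}

\bigskip
Earlier work on the Lorentzian problem deals with surfaces. C. Bavard and P. Mounoud [Ba-Mo]
discovered that the Clifton-Pohl torus, which is incomplete and not flat, has no conjugate
points, and L. Mehidi [Me] found many more examples. On the side of rigidity, L. Andersson,
M. Dahl and R. Howard [An-Da-Ho] treated compactly supported deformations of the Minkowski plane.
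F. Palomo and A. Romero [Pa-Ro] proved that a Lorentzian $2$-torus without conjugate points is
flat if it carries a timelike conformal vector field. The metrics of theorem 1 carry such a
field, so their result fails in every higher dimension. The next theorem says exactly at which
flat tori rigidity is lost.

\bigskip
{\bf Theorem 3} : {\it The following properties of $\eta$ are equivalent :

(a) $\eta$ is anisotropic ;

(b) if $V$ is close enough to $1$ in the $C^{3n+5}$ topology and $V\eta$ has no conjugate points,
then $V$ is constant ;

(c) if $(g_\lambda)_{|\lambda| < 1}$ is a smooth family of Lorentzian metrics without conjugate
points, analytic in $\lambda$ with values in $C^2$, and if $g_0 = \eta$, then every $g_\lambda$
is flat.}

\bigskip
For almost every $\eta$, we can treat nearby metrics that are neither conformal to $\eta$ nor
part of a family. We call $\eta$ {\it Diophantine} if there are $\gamma > 0$ and $\alpha \geq 0$
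with $|\eta^*(k,k)| \geq \gamma |k|^{-\alpha}$ for all integer covectors $k \neq 0$. By the
Borel-Cantelli lemma, this condition has full measure. In view of theorem 1, we must prevent the
underlying flat metric from moving to an isotropic one. To this end, consider the {\it time cone}
$\CC(g) \subset \R^n$ (compare [Su]). It is the closure of the set of positive multiples of the
homology classes of closed timelike curves, so that $\CC(\eta) = \{ w : \eta(w,w) \leq 0 \}$.

\bigskip
{\bf Theorem 4} : {\it Let $\eta$ be Diophantine. There is an integer $r$ such that every metric
$g$ without conjugate points which is close enough to $\eta$ in the $C^r$ topology, and satisfies
$\CC(g) = \CC(\eta)$, is flat.}

\bigskip
The hypothesis on the time cone may be replaced by finitely many scalar conditions (see remark
5.2). We do not prove flatness far from the flat metrics, and we do not know whether plane waves
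are the only examples near an isotropic $\eta$.

\medskip
The Riemannian proofs rest on the minimizing property of geodesics. Here spacelike geodesics
cannot be avoided, and their index form is infinitely indefinite. For theorem 2 we adapt an
argument of H. Busemann ([Bu], section 32), which was used for Riemannian manifolds in [Cr-Sc]
and for twist maps in [Ar]. The triangle inequality on which it relies is replaced by an estimate
on the growth of the momentum. For general metrics we average near a resonance, in the manner of
Poincar\'e, and isolate a direction in which the index form keeps a sign. In both parts we use an
idea that goes back to L. Green [Gr]: a bounded Jacobi field with a zero produces conjugate
points. The final interpolation arguments follow the scheme of [Cr-Da-Sh] and [Gu-Le].

\bigskip
Section 1 contains general facts on conformally flat tori and the proof of theorem 1. In section
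2 we study geodesics that are almost lightlike. Theorem 2 and the implication
$(a) \Rightarrow (b)$ are proved in section 3. The estimate needed for general metrics is
established in section 4, and section 5 completes the proofs of theorems 3 and 4.

\bigskip
\bigskip
{\Large 1. Conformally flat Lorentzian tori}

\bigskip
\medskip
Metrics and geodesics are lifted to $\R^n$, and the signature is $(-,+,\dots,+)$. We write
$|\cdot|$ for the Euclidean norm. If $p$ is a covector, $p^\sharp$ is the vector with
$\eta(p^\sharp, \cdot) = p$, and $\nabla V = (dV)^\sharp$. The Fourier coefficients $\wh{F}(\ell)$
of a function or tensor on $\T^n$ are indexed by integer covectors, and $\| F \|_r$ is its norm
in the Sobolev space $H^r$.

\medskip
{\bf Definition 1.1} : {\it A metric has no conjugate points if, along geodesics of every causal
character, a Jacobi field that vanishes twice is zero.}

\medskip
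Equivalently, each exponential map is a local diffeomorphism on its domain. A geodesic $x(t)$ has
a constant energy $E = {1 \over 2} g(\dot x, \dot x)$ and a momentum $p = g(\dot x, \cdot)$. When
$g = V\eta$, the equations of motion are
$$ \dot x = p^\sharp / V , \qquad \dot p = E \, d \log V . \eqno{(1)} $$
Since $\dot p$ is bounded along each geodesic, $V\eta$ is complete. Geodesics with $E = 0$ run
along straight lines. In the time $\tau$ given by $d\tau = dt / V$, we get
$$ x' = p^\sharp , \qquad x'' = E \, \nabla V(x) , \qquad \eta(x',x') = 2EV(x) , \eqno{(2)} $$
and every solution of $(2)$ is a reparametrized geodesic.

\medskip
The metrics of theorem 1 are plane waves in Rosen form. Such metrics are classical in general
relativity; see [Pe] for their focusing properties and [Le-Sc] for compact quotients.

\medskip
{\it Proof of theorem 1} : Choose linear coordinates $(u,v,y) \in \R \times \R \times \R^{n-2}$
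with $u = k \cdot x$ and $\eta = 2\, du\, dv + |dy|^2$. Put $U = \int_0^u \varphi$ and
$A(U) = \varphi(u)$. The metric becomes $2\, dU dv + A(U) |dy|^2$, and its geodesics satisfy
$$ \ddot U = 0 , \qquad {d \over dt} \big( A(U) \dot y \big) = 0 , \qquad
\ddot v = {1 \over 2} A'(U) |\dot y|^2 . $$
Therefore
$$ U(1) = U(0) + \dot U(0) , \qquad
y(1) = y(0) + \dot y(0) \int_0^1 {A(U(0)) \over A(U(t))} \, dt , $$
and $v(1) - v(0) - \dot v(0)$ does not depend on $\dot v(0)$. In the order $(U,y,v)$, the
differential of the exponential map is block triangular with invertible diagonal blocks. So there
are no conjugate points.

Along the geodesic $U = t$, $v = 0$, $y = 0$, the Killing field $\partial_{y_1}$ is a Jacobi
field, and it equals $\sqrt{A(t)}$ times a parallel field. If the metric is flat, $\sqrt A$ is
affine. Being periodic, it is then constant. \qed

\medskip
The Cartan-Hadamard theorem does not hold for general Lorentzian manifolds, but it does for the
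metrics $V\eta$.

\medskip
{\bf Proposition 1.2} : {\it Assume that $V\eta$ has no conjugate points, and that
$|d \log V| \leq \e$. Any two points $a$ and $b$ of $\R^n$ are joined by a unique geodesic defined
on $[0,1]$. Its energy $\sigma(a,b)$ is a smooth function, with $\partial_a \sigma = -p(0)$ and
$\partial_b \sigma = p(1)$. If $\e |b-a| \leq 1$, then
$$ |\sigma(a,b)| \leq C |b-a|^2 \quad {\it and} \quad |p(t)| \leq C |b-a| , $$
where $C$ only depends on $\eta$ and on bounds for $V$ and $1/V$.}

\medskip
{\it Proof} : Consider any geodesic from $a$ to $b$ defined on $[0,1]$. By $(1)$, we have
$|p(t) - p(0)| \leq \e |E|$ and $b - a = \int_0^1 p^\sharp / V \, dt$. Hence
$$ |p(t)| \leq C \big( |b-a| + \e |E| \big) . \eqno{(3)} $$
Let $b(s)$, $0 \leq s \leq 1$, be a $C^1$ path, and lift it through the local diffeomorphism
$\exp_a$ from a given preimage of $b(0)$. Along the lift, the first variation formula gives
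$dE/ds = p(1) \cdot b'(s)$. By $(3)$ and Gronwall's lemma, $E$ stays bounded, and so does $p(0)$.
The lift therefore extends to the whole interval. It follows that $\exp_a$ is a covering map of
$\R^n$, hence a diffeomorphism.

The function $\sigma$ is then smooth, and its derivatives are given by the first variation
formula. Finally, along $b(s) = a + s(b-a)$ we have $E(0) = 0$ and
$|dE/ds| \leq C |b-a| \, (|b-a| + \e |E|)$. This gives the bound on $\sigma$, and $(3)$ gives the
bound on $p$. \qed

\bigskip
\bigskip
{\Large 2. Geodesics close to the light cone}

\bigskip
\medskip
Throughout this section, $V\eta$ has no conjugate points. Our aim is to prove that, when $\eta$
is anisotropic, the momentum varies sublinearly along geodesics.

\medskip
Along a timelike geodesic without conjugate points, the second variation of proper time with
fixed endpoints is nonpositive (see [Be-Eh-Ea], chapter 10). We write this out for a solution of
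$(2)$ with $E = -1$. Setting $K = -{1 \over 2}\eta(x',x')$, the proper time of a timelike curve,
multiplied by $-\sqrt 2$, is
$$ -2 \int \sqrt{KV} \, d\tau = \int \Big( -K - V + \big(\sqrt K - \sqrt V \,\big)^2 \Big) d\tau . $$
As $K = V$ on the geodesic, every smooth field $\xi$ vanishing at the endpoints satisfies
$$ \int \Big( \eta(\xi',\xi') - D^2V(\xi,\xi)
+ {\big( \eta(x',\xi') + dV(\xi) \big)^2 \over 2V} \Big) d\tau \geq 0 . \eqno{(4)} $$

Fix a point $a$ and two lightlike vectors $v$, $w$ with $\eta(v,w) = 1$. The restriction of $\eta$
to $\Sigma = \{ v, w \}^\perp$ is a scalar product. For a function $G$ on $\T^n$, let $\ov G$ be
its average along the direction $v$; it is obtained by keeping the Fourier modes $\ell$ with
$\ell \cdot v = 0$. Define $U$ on $\Sigma$ by $U(y) = \ov V(a+y)$, and let $y(\tau) \in \Sigma$ be
the solution of
$$ y'' = -\nabla U(y) , \qquad y(0) = y'(0) = 0 . $$

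{\bf Lemma 2.1} : {\it For every Lipschitz map $\psi : \R \longrightarrow \Sigma$ with compact
support,}
$$ Q(\psi,\psi) := \int \Big( \eta(\psi',\psi') - D^2U(y)(\psi,\psi) \Big) d\tau \geq 0 . $$

{\it Proof} : For large $\lambda$, let $x$ be the solution of $x'' = -\nabla V(x)$ with $x(0) = a$
and $x'(0) = \lambda v - \lambda^{-1} V(a) w$. It satisfies $(2)$ with $E = -1$. Write
$x(\tau) = a + \lambda \tau v + z_\lambda(\tau)$. As $z_\lambda''$ is uniformly bounded,
$z_\lambda$ converges in $C^1_{loc}$ along a sequence $\lambda \to \infty$, and its limit $z$
satisfies $z(0) = z'(0) = 0$.

For every smooth function $G$ on $\T^n$, the Riemann-Lebesgue lemma shows that $G(x(\tau))$
converges weakly to $\ov G(a + z(\tau))$. Hence $z'' = -\nabla \ov V(a+z)$. Since $\ov V$ is
invariant along $v$, the curve $z$ stays in $v^\perp = \Sigma \oplus \R v$, and its component in
$\Sigma$ is $y$.

By density, we may assume that $\psi$ is smooth. Let $[-T,T]$ contain its support. Put
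$$ \beta = \eta(z_\lambda',\psi') + dV(x)(\psi) , \qquad c = {1 \over 2T} \int_{-T}^T \beta \, d\tau ,
\qquad \zeta(\tau) = \int_{-T}^\tau (c - \beta) . $$
Then $\zeta(\pm T) = 0$, and $|c| \leq C/T$ with $C$ independent of $\lambda$ and $T$. The field
$\xi = \psi + \lambda^{-1} \zeta w$ satisfies $\eta(\xi',\xi') = \eta(\psi',\psi')$. For fixed $T$,
it also satisfies
$$ \eta(x',\xi') + dV(\xi) = \beta + \zeta' + O(1/\lambda) = c + O(1/\lambda) . $$
We insert $\xi$ in $(4)$ and let $\lambda$ go to infinity. This gives $Q(\psi,\psi) \geq -C'/T$,
with $C'$ independent of $T$. As $T$ is arbitrary, the lemma follows. \qed

\medskip
{\bf Proposition 2.2} : {\it If $\eta^*(\ell,\ell) > 0$, then $\wh V(\ell) = 0$.}

\medskip
{\it Proof} : We first show that $\nabla U(0) = 0$. The field $y'$ solves the Jacobi equation of
$Q$ and vanishes at $0$. It is bounded, because $U$ is bounded and energy is conserved. For
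$T \geq 2$, let $\chi$ be equal to $1$ on $[0,1]$, affine on $[1,T]$, and zero afterwards. Put
$\psi_0 = \chi y'$ for $\tau \geq 0$ and $\psi_0 = 0$ for $\tau \leq 0$. Let $\psi_1$ be smooth
and supported in $[-1,1]$. Integration by parts gives
$$ Q(\psi_0,\psi_0) = \int_1^T \chi'^2 \, \eta(y',y') \, d\tau = O(1/T) , \qquad
Q(\psi_0,\psi_1) = - \eta \big( y''(0) , \psi_1(0) \big) . $$
We apply lemma 2.1 to $\psi_0 + s \psi_1$ and let $T$ go to infinity. For all real $s$,
$$ -2s \, \eta \big( y''(0) , \psi_1(0) \big) + s^2 Q(\psi_1,\psi_1) \geq 0 . $$
Since $\psi_1(0)$ is arbitrary, $y''(0) = 0$, as claimed. The point $a$ was arbitrary too, so
$d \ov V$ vanishes on $\Sigma$ everywhere.

Now assume that $\eta^*(\ell,\ell) > 0$. The hyperplane $\ker \ell$ is Lorentzian of dimension at
least $2$, so we may take $v$ in it. Then $\wh V(\ell)$ is a Fourier coefficient of $\ov V$. The
restriction of $\ell$ to $\Sigma$ has squared norm $\eta^*(\ell,\ell) \neq 0$. Hence
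$\wh V(\ell) = 0$. \qed

\medskip
{\bf Corollary 2.3} : {\it Assume that $\eta$ is anisotropic. For all $E_0 > 0$ and $\delta > 0$,
there is a constant $C_\delta$ such that every geodesic with $|E| \leq E_0$ satisfies}
$$ \forall t \geq 0, \quad |p(t) - p(0)| \leq C_\delta + \delta t . $$

{\it Proof} : The times $t$ and $\tau$ are comparable and $x' = p^\sharp$, so it is enough to
prove the corresponding bound for $x'(\tau)$. By $(2)$, $|x''|$ and $|\eta(x',x')|$ are bounded by
a constant $C$.

Let $\ell \neq 0$ be such that $\wh V(\ell) \neq 0$. Proposition 2.2 and anisotropy give
$\eta^*(\ell,\ell) < 0$, so $\ell$ vanishes on no nonzero lightlike vector. Suppose that
$|x'(\tau_0)| \geq R$, with $R$ large. On $[\tau_0,\tau_0+1]$, the vector $x'/|x'|$ is then close
to the light cone, and $|\ell \cdot x'| \geq c_\ell R$ for some $c_\ell > 0$. An integration by
parts yields
$$ \int_{\tau_0}^{\tau_0+1} e^{2i\pi \ell \cdot x(\tau)} \, d\tau = O(1/R) , $$
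with a constant that does not depend on the geodesic. The Fourier series of $\nabla V$ converges
absolutely. We can therefore choose $R$ such that
$$ |x'(\tau_0)| \geq R \ \Longrightarrow \ |x'(\tau_0+1) - x'(\tau_0)| \leq \delta . $$

Consider the vectors $x'(0), x'(1), \dots, x'(j)$. If none of them lies in the open ball of
radius $R$, then $|x'(j) - x'(0)| \leq \delta j$. Otherwise, we cut the sequence at its first and
last visits to this ball, and we get $|x'(j) - x'(0)| \leq \delta j + 2R + C$. As $x''$ is
bounded, the estimate extends to all $\tau \geq 0$. \qed

\bigskip
\bigskip
{\Large 3. Construction of closed geodesics}

\bigskip
\medskip
In this section $\eta$ is anisotropic and $V\eta$ has no conjugate points.

\medskip
{\it Proof of theorem 2} : Existence and uniqueness come from proposition 1.2. For each integer
$j \geq 1$, consider the smooth periodic function
$$ f_j(a) = {1 \over j} \, \sigma(a, a + jm) . $$
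The geodesic defined on $[0,j]$ that joins $a$ to $a + jm$ satisfies
$$ E = f_j(a)/j , \qquad df_j(a) = p(j) - p(0) . \eqno{(5)} $$

If $a$ is a critical point of $f_1$, the geodesic from $a$ to $a+m$ has $p(1) = p(0)$, so that
$x(t+1) = x(t) + m$ for all $t$. By uniqueness, its restriction to $[0,j]$ is the geodesic from
$a$ to $a + jm$. Thus
$$ df_1(a) = 0 \ \Longrightarrow \ f_j(a) = j f_1(a) . \eqno{(6)} $$
It remains to prove that $f_1$ is constant, for then every point is critical.

By $(1)$ and $(5)$, we have $|df_j| \leq C |f_j|$, with $C$ independent of $j$. We apply
Gronwall's lemma along segments of bounded length issued from a critical point of $f_1$. Together
with $(6)$, this gives $|f_j| \leq E_0 \, j$ everywhere, for some constant $E_0$. All the geodesics
in $(5)$ then satisfy $|E| \leq E_0$, and corollary 2.3 implies that $\sup |df_j| = o(j)$. Finally
we use $(6)$ at a maximum and at a minimum of $f_1$ :
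$$ j \, (\max f_1 - \min f_1) \leq \max f_j - \min f_j = o(j) . $$
Hence $f_1$ is constant. \qed

\medskip
{\bf Proposition 3.1} : {\it If $V$ is close enough to $1$ in the $C^{3n+5}$ topology, then $V$ is
constant.}

\medskip
{\it Proof} : After multiplying $V$ by a constant, we may assume that $u = \log V$ has zero mean.
Let $\e = \| u \|_{C^2} \leq 1$. We claim that, for every integer covector $k \neq 0$,
$$ |\wh u(k)| \leq C |k| \, \e^2 . \eqno{(7)} $$
The integer vectors $k_i e_j - k_j e_i$ span $\ker k$. As $n \geq 3$, $\eta$ does not vanish
identically on this hyperplane. So one of these vectors, or the sum of two of them, is a vector
$m \in \Z^n$ with
$$ k \cdot m = 0 , \qquad \eta(m,m) \neq 0 , \qquad |m| \leq 2|k| . $$
If $\e |m| > 1$, then $(7)$ follows from $|\wh u(k)| \leq \e$. Assume that $\e |m| \leq 1$, and
consider the geodesic from a point $a$ to $a+m$. Proposition 1.2 and $(1)$ give
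$\dot x(t) = p(0)^\sharp + O(\e |m|^2)$. Therefore
$$ x(t) = a + tm + O(\e |m|^2) , \qquad 0 \leq t \leq 1 . $$
Its energy is not zero, since $m$ is not lightlike. By theorem 2, $p(1) = p(0)$, and $(1)$ shows
that $\int_0^1 du(x(t)) \, dt = 0$. Hence
$$ \int_0^1 du(a + tm) \, dt = O(\e^2 |m|^2) , $$
uniformly in $a$. Since $k \cdot m = 0$, the Fourier coefficient of index $k$ of the left-hand
side is $2i\pi \, \wh u(k) \, k$. This proves $(7)$.

From $(7)$, the Sobolev embedding and interpolation, we get
$$ \| u \|_{-n-1} \leq C \e^2 \leq C' \| u \|_{n+2}^2 \leq C' \| u \|_{-n-1} \, \| u \|_{3n+5} . $$
If $\| u \|_{3n+5}$ is small, this forces $u = 0$. \qed

\bigskip
\bigskip
{\Large 4. From resonances to conjugate points}

\bigskip
\medskip
We now leave the conformal class, and completeness is no longer assumed. Let $\nu = 2n+5$; tensors
of class $H^\nu$ are of class $C^3$. This section is devoted to the following estimate.

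\medskip
{\bf Proposition 4.1} : {\it There is an integer $N$, depending only on $n$, with the following
property. Let $g = \eta + h$ be a Lorentzian metric of class $H^\nu$ without conjugate points. Let
$k$ be a primitive integer covector with $\kappa = \eta^*(k,k) \neq 0$, and let $M \geq 2$ be an
upper bound for $|\eta|$, $|\eta^*|$, $|k|$ and $1/|\kappa|$. Then for every integer $j \neq 0$,}
$$ \big| \, \wh h(jk)_{| \ker k} \, \big| \leq M^N \| h \|_\nu^{17/16} . $$

Put $\e = \| h \|_\nu$. In this section, $O(A)$ denotes a quantity bounded by $M^{N'} A$, with
$N'$ depending only on $n$. The left-hand side above is $O(\e)$. Hence we may assume that
$0 < \e \leq M^{-N_0}$, with $N_0$ as large as we like in terms of $n$: for the other values of
$\e$, it suffices to increase $N$.

\medskip
{\bf Lemma 4.2} : {\it The unit ball of $\ker k$ contains a set $D$, of at least half its measure,
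such that for every $v \in D$ the function $F = {1 \over 2} h(v,v)$ can be written as
$$ F(x) = W(k \cdot x) + \partial_v \Phi(x) , \qquad
W(\theta) = \sum_{j \in \Z} \wh F(jk) \, e^{2i\pi j \theta} , $$
with $\Phi$ periodic, $\| \Phi \|_{C^3} = O(\e)$ and $\| W \|_{C^2} = O(\e)$.}

\medskip
{\it Proof} : If the integer covector $\ell$ is not in $\Z k$, its restriction to $\ker k$ has
norm $|\ell \wedge k| / |k| \geq 1/|k|$. So the inequality
$$ |\ell \cdot v| \geq c \, |k|^{-1} |\ell|^{-n-1} $$
fails on a fraction at most $Cc \, |\ell|^{-n-1}$ of the ball. If $c = c(n)$ is small, the set $D$
where it holds for all $\ell \notin \Z k$ has the required measure. For $v \in D$, we put
$\wh \Phi(\ell) = \wh F(\ell) / (2i\pi \, \ell \cdot v)$ if $\ell \notin \Z k$, and
$\wh \Phi(\ell) = 0$ otherwise. The bounds follow from
$\sum |\ell|^{n+4} |\wh F(\ell)| \leq C \| F \|_\nu$. \qed

\medskip
Fix $v \in D$ and $\theta_0 \in \R$, and let $T = \e^{-5/8}$. Along a geodesic $x(t)$ of $g$, we
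use the notation
$$ \theta = k \cdot x , \qquad q = g(\dot x, \cdot) - \eta(v,\cdot) - d\Phi(x) , \qquad
P = \eta^*(q,k) . $$
We choose a geodesic with $\theta(0) = \theta_0$ and $q(0) = 0$. The next lemma says that
$(\theta,P)$ behaves like a pendulum released from rest.

\medskip
{\bf Lemma 4.3} : {\it This geodesic is defined on $[-T,T]$, where it satisfies}
$$ \dot x - v = O(\e^{1/2}) , \quad P = O(\e^{1/2}) , \quad \dot \theta = P + O(\e) , \quad
\dot P = \kappa W'(\theta) + O(\e^{3/2}) . $$

{\it Proof} : As long as $|q| \leq 1$, we have $\dot x = v + q^\sharp + O(\e)$. The geodesic
equation gives
$$ {d \over dt} \, g(\dot x, \cdot) = dF(x) + O(\e |\dot x - v|) , \qquad {\rm while} \qquad
{d \over dt} \, d\Phi(x) = \partial_v d\Phi(x) + O(\e |\dot x - v|) . $$
Hence $\dot q = W'(\theta) \, k + O(\e |q| + \e^2)$. Since $k \cdot v = 0$, we obtain
$$ \dot \theta = P + O(\e) , \qquad \dot P = \kappa W'(\theta) + O(\e |q| + \e^2) . $$
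It follows that
$$ {d \over dt} \Big( q - {P \over \kappa} k \Big) = O(\e |q| + \e^2) , \qquad
{d \over dt} \Big( {P^2 \over 2} - \kappa W(\theta) \Big) = O(\e |q|^2 + \e^2) . $$
Consider a subinterval of $[-T,T]$ containing $0$ on which the maximum $\mu$ of $|q|$ is at most
$1$. We integrate the last two relations, using $W = O(\e)$ and $\e T = \e^{3/8}$. This gives
$\mu^2 = O(\e + \e^{3/8} \mu^2)$. As $\e$ is small, $\mu = O(\e^{1/2})$, and in particular
$\mu \leq 1/2$. So $|q|$ never reaches $1$ on $[-T,T]$, and all the assertions follow. \qed

\medskip
For real functions $y$ and $z$ on $[-T,T]$, we set
$$ B(y,z) = \int \big( \dot y \dot z + \kappa W''(\theta) \, yz \big) \, dt . $$
The index form of the geodesic is indefinite, but the absence of conjugate points still implies
that $B$ is almost nonnegative.

\medskip
{\bf Lemma 4.4} : {\it For every $y \in H^1_0([-T,T])$, one has
$B(y,y) \geq - O(\e^{1/4}) \int \dot y^2 \, dt$.}

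\medskip
{\it Proof} : Let $J = [-T,b]$, with $-T < b \leq T$. We give $H^1_0(J)$ the norm
$\| \xi \|^2 = \int |\dot \xi|^2$, and recall that $\int |\xi|^2 \leq 4T^2 \| \xi \|^2$. The
Hessian of ${1 \over 2} \int_J g(\dot x,\dot x)$ at our geodesic is
$$ I(\xi) = \int_J \Big( g(\dot \xi, \dot \xi) + 2 (\partial_\xi h)(\dot x, \dot \xi)
+ {1 \over 2} (\partial^2_\xi h)(\dot x, \dot x) \Big) dt . $$
Its kernel in $H^1_0(J,\R^n)$ consists of the Jacobi fields vanishing at both ends, so it is
trivial. By lemmas 4.2 and 4.3,
$$ {1 \over 2} (\partial^2_\xi h)(\dot x, \dot x) = W''(\theta) (k \cdot \xi)^2
+ \Big( {d \over dt} D^2\Phi(x) \Big)(\xi,\xi) + O(\e^{3/2}) |\xi|^2 . $$
We integrate the second term by parts. As $\e + \e T + \e^{3/2} T^2 = O(\e^{1/4})$, we find
$$ I(\xi) = \int_J \big( \eta(\dot \xi, \dot \xi) + W''(\theta) (k \cdot \xi)^2 \big) \, dt
+ O(\e^{1/4}) \| \xi \|^2 . $$

Write $\xi = \kappa^{-1} y \, k^\sharp + \zeta$, with $y = k \cdot \xi$ and $\zeta \in \ker k$. This
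splitting is $\eta$-orthogonal and its projections are $O(1)$. In particular the restriction of
$\eta$ to $\ker k$ is nondegenerate, with an inverse that is $O(1)$. We now have
$$ \kappa I(\xi) = B(y,y) + \kappa \int_J \eta(\dot \zeta, \dot \zeta) \, dt
+ O(\e^{1/4}) \big( \| y \|^2 + \| \zeta \|^2 \big) . \eqno{(8)} $$
Let $L$ be the self-adjoint operator that represents $\kappa I$ on
$H^1_0(J) \oplus H^1_0(J,\ker k)$, and denote its blocks by $L_{ij}$. The form
$\kappa \int g(\dot \xi, \dot \xi)$ is represented by an invertible operator, because $h$ is
small, and the other terms of $I$ are compact. As $L$ has no kernel, it is invertible.

By $(8)$, the block $L_{22}$ is invertible, $L_{22}^{-1} = O(1)$ and $L_{12} = O(\e^{1/4})$. The
Schur complement
$$ S_b = L_{11} - L_{12} L_{22}^{-1} L_{21} $$
is therefore an invertible self-adjoint operator on $H^1_0(J)$, and
$$ \langle S_b \, y , y \rangle = B(y,y) + O(\e^{1/4}) \| y \|^2 . \eqno{(9)} $$
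When $b$ is close to $-T$, we have $B(y,y) \geq {1 \over 2} \| y \|^2$, so $S_b$ is positive.
Identify $H^1_0(J)$ isometrically with $H^1_0([0,1])$ by rescaling. Then $S_b$ is continuous in $b$
for the operator norm. The bottom of its spectrum is continuous too, and never vanishes. Hence
$S_T$ is positive, and $(9)$ gives the result. \qed

\medskip
{\it Proof of proposition 4.1} : We test $B$ on the approximate Jacobi field $P$. Let $z$ be a
Lipschitz function on $[0,T]$ with $z(T) = 0$. Lemma 4.3 and an integration by parts give
$$ \int_0^T \big( \dot P \dot z + \kappa W''(\theta) P z \big) \, dt = - \kappa W'(\theta_0) z(0)
+ O(\e^{3/2}) \int_0^T |\dot z| + O(\e^2) \int_0^T |z| . \eqno{(10)} $$
Let $t_0 = \e^{-1/2}$, so that $t_0 \leq T/2$. Let $\chi$ be equal to $1$ on $[0,t_0]$ and affine on
$[t_0,T]$, with $\chi(T) = 0$. As $P(0) = 0$, we define an element $y_0$ of $H^1_0([-T,T])$ by
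$y_0 = 0$ for $t \leq 0$ and $y_0 = \chi P$ for $t \geq 0$. We also put
$y_1(t) = \max(0, 1 - |t|/t_0)$.

On $[0,T]$, we have $\dot y_0^2 = \dot \chi^2 P^2 + \dot P \, {d \over dt}(\chi^2 P)$ and
$\dot P = O(\e)$. Applying $(10)$ to $z = \chi^2 P$ and then to $z = y_1$, we get
$$ B(y_0,y_0) = O(\e/T + \e^{5/2} T) = O(\e^{13/8}) , \qquad
B(y_0,y_1) = - \kappa W'(\theta_0) + O(\e^{3/2}) . $$
Moreover
$$ \int \dot y_0^2 = O(\e^2 T + \e/T) = O(\e^{11/8}) , \qquad \int \dot y_1^2 = O(\e^{1/2}) ,
\qquad B(y_1,y_1) = O(\e^{1/2}) . $$
We apply lemma 4.4 to $y = y_0 \pm \e^{9/16} y_1$, the sign being that of $\kappa W'(\theta_0)$.
The result is
$$ 2 \, \e^{9/16} \, |\kappa W'(\theta_0)| = O(\e^{13/8}) . $$
Since $\theta_0$ is arbitrary, $\sup |W'| = O(\e^{17/16})$. Hence
$\wh h(jk)(v,v) = O(\e^{17/16})$ for all $j \neq 0$ and $v \in D$.

To conclude, note that there is a constant $c(n) > 0$ such that a quadratic form of norm $1$ on
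$\ker k$ has modulus less than $c(n)$ on less than half of the unit ball. This follows by
compactness from the fact that its zero set is negligible. So the bound on $D$ gives a bound on
the whole restriction of $\wh h(jk)$ to $\ker k$. \qed

\bigskip
\bigskip
{\Large 5. Rigidity among all Lorentzian metrics}

\bigskip
\medskip
Proposition 4.1 controls only part of each Fourier coefficient. The remaining part can be removed
by a change of coordinates, as in the slice theorem of D. Ebin [Eb]. We use the Euclidean
divergence $({\rm div}\, h)_j = \sum_i \partial_i h_{ij}$.

\medskip
{\bf Lemma 5.1} : {\it Let $r \geq \nu$ be an integer. For every metric $g$ close enough to $\eta$
in $C^{r+2}$, there is a diffeomorphism ${\rm id} + X$ of $\T^n$, with $X \in H^{r+1}$, such that
$$ ({\rm id} + X)^* g = \eta' + h , \qquad \eta' \ {\it constant}, \qquad \wh h(0) = 0 , \qquad
{\rm div}\, h = 0 . $$
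When $g$ tends to $\eta$ in $C^{r+2}$, the quantities $\| X \|_{r+1}$, $|\eta' - \eta|$ and
$\| h \|_r$ tend to $0$. If $g$ varies in a smooth family of smooth metrics, then $\eta'$ and
$h \in H^r$ are smooth functions of the parameter.}

\medskip
{\it Proof} : Consider the map $(g,X) \longmapsto {\rm div} \big( ({\rm id} + X)^* g \big)$, where
$g \in C^{r+2}$ and $X \in H^{r+1}$ has zero mean. It takes its values in the $1$-forms of class
$H^{r-1}$ with zero mean. It is of class $C^1$, and of class $C^\infty$ when $g$ is restricted to a
smooth family of smooth metrics. Its derivative with respect to $X$ at $(\eta,0)$, expressed in
terms of $\omega = \eta(X,\cdot)$, is the Fourier multiplier
$-4\pi^2 (|\ell|^2 \, {\rm Id} + \ell \otimes \ell)$. This is an isomorphism, so the implicit
function theorem applies. We take for $\eta'$ the mean of $({\rm id} + X)^* g$. \qed

\medskip
The equation ${\rm div}\, h = 0$ means that $\wh h(\ell)$ annihilates the Euclidean normal to
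$\ker \ell$. Thus
$$ \forall \ell \neq 0, \quad | \wh h(\ell) | = \big| \, \wh h(\ell)_{| \ker \ell} \, \big| .
\eqno{(11)} $$

\medskip
{\it Proof of theorem 3} : If $\eta$ is isotropic, theorem 1 applies to the metrics
$(1 + \lambda \cos (2\pi k \cdot x)) \, \eta$, and both $(b)$ and $(c)$ fail. Assume now that
$\eta$ is anisotropic. Property $(b)$ is proposition 3.1.

To prove $(c)$, we apply lemma 5.1 with $r = \nu$. For small $\lambda$, the metric $g_\lambda$ is
isometric to $\eta_\lambda + h_\lambda$, with $\eta_0 = \eta$ and $h_0 = 0$. Suppose that the
Taylor series of $h_\lambda$ at $0$ is not zero. Then, in $H^\nu$,
$$ h_\lambda = \lambda^m H + O(\lambda^{m+1}) , \qquad m \geq 1 , \quad H \neq 0 . $$
Choose $\ell \neq 0$ with $\wh H(\ell) \neq 0$, and write $\ell = jk$ with $k$ primitive. As
$\eta^*(k,k) \neq 0$, proposition 4.1 applies to $\eta_\lambda + h_\lambda$ with a number $M$
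independent of $\lambda$. With $(11)$, it gives $|\wh{h_\lambda}(\ell)| \leq C |\lambda|^{17m/16}$.
This contradicts $\wh H(\ell) \neq 0$.

So $h_\lambda$ vanishes to infinite order at $\lambda = 0$, and the same holds for the curvature
of $g_\lambda$, uniformly on $\T^n$. At each point this curvature is analytic in $\lambda$. It is
therefore identically zero. \qed

\medskip
{\it Proof of theorem 4} : We apply lemma 5.1 with an integer $r$ that will be fixed below. The
diffeomorphism is homotopic to the identity, so we may assume that $g = \eta' + h$ and still have
$\CC(g) = \CC(\eta)$.

We first compare $\eta'$ and $\eta$. Let $\delta = \sup |h|$. If $m \in \Z^n$ satisfies
$\eta'(m,m) < - \delta |m|^2$, the straight loops in the class $m$ are timelike for $g$. In the
other direction, the velocity of a timelike curve of $g$ stays in one of the two convex
components of the cone $\{ w : \eta'(w,w) < \delta |w|^2 \}$. If the curve is closed, its homology
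class lies in the same component. Hence
$$ \{ w : \eta'(w,w) < - \delta |w|^2 \} \ \subset \ \CC(g) \ \subset \
\{ w : \eta'(w,w) \leq \delta |w|^2 \} . $$
The lightlike vectors of $\eta$ lie on the boundary of $\CC(g)$, so they satisfy
$|\eta'(w,w)| \leq \delta |w|^2$. The only quadratic forms that vanish on the light cone of $\eta$
are the multiples of $\eta$. It follows that there is a real number $c$, close to $1$, with
$$ |\eta' - c\eta| \leq C \| h \|_\nu . \eqno{(12)} $$

We apply proposition 4.1 to the decomposition $g = c\eta + (h + \eta' - c\eta)$. Let $\ell = jk$,
with $k$ primitive and $j \neq 0$. As $\eta$ is Diophantine, we may take
$M \leq C |\ell|^{\alpha + 1}$. By $(11)$ and $(12)$,
$$ | \wh h(\ell) | \leq C |\ell|^{N(\alpha+1)} \| h \|_\nu^{17/16} . $$
Let $s$ be an integer larger than $N(\alpha+1) + n$. Since $\wh h(0) = 0$, we obtain
$\| h \|_{-s} \leq C \| h \|_\nu^{17/16}$. We now fix $r = 17\nu + 16s$. Interpolation gives
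$$ \| h \|_\nu \leq \| h \|_{-s}^{16/17} \, \| h \|_r^{1/17} \leq C \| h \|_\nu \, \| h \|_r^{1/17} . $$
If $g$ is close enough to $\eta$ in $C^{r+2}$, then $C \| h \|_r^{1/17} < 1$. Hence $h = 0$, and $g$
is flat. \qed

\medskip
{\bf Remark 5.2} : The time cone was only used to obtain $(12)$. So theorem 4 remains true if we
assume instead that the constant metric $\eta'$ of lemma 5.1 is proportional to $\eta$. This
amounts to ${1 \over 2} n(n+1) - 1$ scalar conditions on $g$. By theorem 1 and the density of
isotropic metrics, some normalization of this kind is necessary.

\bigskip
\bigskip

\bigskip
[An-Da-Ho] ANDERSSON Lars, DAHL Mattias, HOWARD Ralph, {\it Boundary and lens rigidity of
Lorentzian surfaces}, Trans. Amer. Math. Soc., 348(1996), 2307-2329.

\bigskip
[Ar] ARCOSTANZO Marc, {\it The $C^0$ integrability of symplectic twist maps without conjugate
points}, Ergodic Theory Dynam. Systems, 41(2021).

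\bigskip
[Ba-Mo] BAVARD Christophe, MOUNOUD Pierre, {\it Sur les surfaces lorentziennes compactes sans
points conjugu\'es}, Geom. Topol., 17(2013), 469-492.

\bigskip
[Be-Eh-Ea] BEEM John, EHRLICH Paul, EASLEY Kevin, {\it Global Lorentzian geometry}, 2nd edition,
Marcel Dekker, 1996.

\bigskip
[Bu-Iv] BURAGO Dmitri, IVANOV Sergei, {\it Riemannian tori without conjugate points are flat},
Geom. Funct. Anal., 4(1994), 259-269.

\bigskip
[Bu] BUSEMANN Herbert, {\it The geometry of geodesics}, Academic Press, 1955.

\bigskip
[Cr-Da-Sh] CROKE Christopher, DAIRBEKOV Nurlan, SHARAFUTDINOV Vladimir, {\it Local boundary
rigidity of a compact Riemannian manifold with curvature bounded above}, Trans. Amer. Math. Soc.,
352(2000), 3937-3956.

\bigskip
[Cr-Sc] CROKE Christopher, SCHROEDER Viktor, {\it The fundamental group of compact manifolds
without conjugate points}, Comment. Math. Helv., 61(1986), 161-175.

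\bigskip
[Eb] EBIN David, {\it The manifold of Riemannian metrics}, Proc. Sympos. Pure Math., 15(1970),
11-40.

\bigskip
[Gr] GREEN Leon, {\it Surfaces without conjugate points}, Trans. Amer. Math. Soc., 76(1954),
529-546.

\bigskip
[Gu-Le] GUILLARMOU Colin, LEFEUVRE Thibault, {\it The marked length spectrum of Anosov manifolds},
Ann. of Math., 190(2019), 321-344.

\bigskip
[Ho] HOPF Eberhard, {\it Closed surfaces without conjugate points}, Proc. Nat. Acad. Sci. USA,
34(1948), 47-51.

\bigskip
[Le-Sc] LEISTNER Thomas, SCHLIEBNER Daniel, {\it Completeness of compact Lorentzian manifolds with
abelian holonomy}, Math. Ann., 364(2016), 1469-1503.

\bigskip
[Me] MEHIDI Lilia, {\it On the existence and stability of two-dimensional Lorentzian tori without
conjugate points}, Geom. Dedicata, 217(2023), article 90.

\bigskip
[Pa-Ro] PALOMO Francisco, ROMERO Alfonso, {\it Conformally stationary Lorentzian tori with no
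conjugate points are flat}, Proc. Amer. Math. Soc., 137(2009), 2403-2406.

\bigskip
[Pe] PENROSE Roger, {\it A remarkable property of plane waves in general relativity}, Rev. Modern
Phys., 37(1965), 215-220.

\bigskip
[Se] SERRE Jean-Pierre, {\it A course in arithmetic}, Springer, 1973.

\bigskip
[Su] SUHR Stefan, {\it Class A spacetimes}, Geom. Dedicata, 160(2012), 91-117.

\end{document}
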